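# What do the variable counts of Bayesian regression trees measure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Users of Bayesian Additive Regression Trees (BART) commonly rank and select inputs by how often the trees split on them. What these counts estimate has not been known. This paper finds their limit under the BART posterior when the regression function is a sum of smooth components $f_j(x_j)$ and the number of trees is fixed. The count of input $j$ is asymptotic to
$$\Big(\frac{n}{4\sigma_0^2\log(np^3)}\Big)^{1/3}\int_0^1|f_j'|^{2/3}q_j^{1/3},$$
where $q_j$ is the density of that input and $\sigma_0^2$ is the noise variance. All inert inputs together receive a vanishing share of the splits. The result holds for the original depth prior, an unknown noise variance, correlated inputs, and a number of inputs $p$ as large as any power of $n$. Counts therefore select variables consistently without a sparsity prior. They do not measure explained variance: for linear functions they follow the cube roots of the Sobol' indices, and in general the two rankings can be arbitrary. We also show that a single interaction can inflate counts by a power of $n$, and that the proportions become uninformative when there are too many trees.

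*Keywords:* Bayesian Additive Regression Trees, Variable inclusion proportions, Variable selection, Sobol' indices, Posterior asymptotics

## 1. Introduction

Bayesian Additive Regression Trees (BART) are a standard tool for nonparametric regression and for emulating computer experiments. Along with the model, Chipman et al. (2010) proposed a measure of variable activity: the posterior mean fraction of split rules that use a given input. These inclusion proportions cost almost nothing to compute. They underlie the selection procedures of Bleich et al. (2014) and many later ones, reviewed by Luo and Daniels (2024).

The proportions have had no known population target. Liu et al. (2021) remark that wigglier directions need more splits. Horiguchi et al. (2021) show that the number of distinct split rules on an input equals the number of jumps in the ensemble's main-effect function. They also find in simulations that counts rank inputs poorly and are inflated by interactions, and they recommend Sobol' indices instead. Their identity describes one fixed ensemble. It leaves open how posterior counts relate to the function that generated the data, and even whether they separate active from inert inputs.

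Existing theory addresses other questions. Ročková and van der Pas (2020), Ročková and Saha (2019) and Jeong and Ročková (2023) obtain posterior contraction rates under modified tree priors, and Horiguchi and Pratola (2023) transfer such rates to Sobol' indices and Shapley effects. These arguments bound the size of an ensemble up to a constant, but do not say how its splits are divided among the inputs. Linero (2018) encourages sparsity through a Dirichlet prior. Liu et al. (2021) prove selection consistency for a separate spike-and-slab prior on subsets of inputs. McCartan and Huang (2026) study the Gaussian process limit of infinitely many trees. The closest analogue of our result is by Scornet (2023), who identifies the limit of impurity importance for greedy trees in additive models. For one input, Boysen et al. (2009) give rates for the related jump-penalized least squares estimator.

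Our main result is a limit theorem for the counts, with exact constants, for additive regression functions. To our knowledge it is the first result that identifies what BART's inclusion proportions estimate, and the first consistency theorem for selection based on them. The fitted model is ordinary BART, so its trees are free to mix inputs and to cancel one another. Two further theorems show that neither additivity nor a restriction on the number of trees can simply be dropped.

Section 2 reviews BART. Section 3 states the results, Section 4 evaluates the limit for two test functions, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2. Review of BART

We observe $n$ independent pairs $(\mathbf X_i,Y_i)$ with
$$Y_i=f(\mathbf X_i)+\epsilon_i,\qquad \mathbf X_i\sim Q\text{ on }[0,1]^p,\qquad \epsilon_i\sim N(0,\sigma_0^2),$$
where the errors are independent of the inputs.

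### 2.1 Sum-of-trees model

Each internal node of a regression tree carries a split rule $(j,c)$, which sends a point to the left child if $x_j<c$ and to the right child otherwise. Every node thus corresponds to a box. Each terminal node carries a parameter $\mu$, which is the value of the tree on its box. BART models $f$ by a sum of $m$ trees. We write $\mathcal E$ both for this ensemble and for the function it defines.

### 2.2 Prior

We use the prior $\Pi$ of Chipman et al. (1998, 2010) with cutpoint grid $\{1/G,\dots,(G-1)/G\}$. The trees are independent.

- A node of depth $d$ is split with probability $\alpha(1+d)^{-\beta}$, where $0<\alpha<1$ and $\beta>0$. The usual values are $\alpha=0.95$ and $\beta=2$.
- The split variable is uniform on $\{1,\dots,p\}$. The cutpoint is uniform on the grid points strictly inside the node's range for that variable. If there is none, the node stays terminal.
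- Terminal node parameters are independent $N(0,\tau^2/m)$.
- The noise variance $\sigma^2$ has an independent inverse gamma prior.

### 2.3 Counts

Let $N_j$ be the number of internal nodes of $\mathcal E$ that split on $x_j$, and let $N=\sum_jN_j$. The *inclusion proportion* $\hat\pi_j$ is the posterior mean of $N_j/N$, with $0/0=0$. We say that the posterior *concentrates* on a sequence of events if their posterior probability tends to one in probability.

## 3. The limit of the counts

The dimension $p$ and the law $Q$ may depend on $n$. We make the following assumptions.

**A.1** $f(\mathbf x)=\sum_{j=1}^{p_0}f_j(x_j)$, where $p_0$ is fixed and the $f_j$ are fixed, nonconstant and continuously differentiable on $[0,1]$.

**A.2** For $j\le p_0$, the conditional density $q_j(t\mid\mathbf x_{-j})$ of $X_j$ given the other inputs lies in $[1/\bar q,\bar q]$ and is $\bar q$-Lipschitz in $t$. The constant $\bar q$ and the marginal density $q_j$ do not depend on $n$.

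**A.3** The number of trees $m\ge p_0$ and the hyperparameters are fixed, $\log p=O(\log n)$, and $G=\lceil n^\gamma\rceil$ for some $\gamma\in(1/3,1/2)$.

The inert inputs $x_{p_0+1},\dots,x_p$ may be discrete, may depend on one another arbitrarily, and may be correlated with the active inputs. Define
$$J_j=\int_0^1|f_j'(t)|^{2/3}q_j(t)^{1/3}\,dt\quad(j\le p_0),\qquad J_j=0\quad(j>p_0).$$

**Theorem 1.** *Assume A.1–A.3. For every $\delta>0$, the posterior concentrates on*
$$\sum_{j=1}^p\bigg|\Big(\frac{4\sigma_0^2\log(np^3)}{n}\Big)^{1/3}N_j-J_j\bigg|\le\delta .$$
*The same holds if $N_j$ is replaced by the number of distinct split rules on $x_j$.*

The limit does not depend on $m$, $\alpha$, $\beta$, $\tau$ or $\gamma$.

The formula comes from a trade-off. The best approximation of $f_j$ with $k$ jumps has mean squared error about $J_j^3/(12k^2)$, as in high-resolution quantization (Bennett, 1948; Panter and Dite, 1951). On the log scale, each split costs $\log p$ for naming its variable. It costs a further $\frac13\log n$ because the new parameter must fall in a window of width about $n^{-1/3}$. The count in Theorem 1 minimizes
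$$\frac{nJ_j^3}{24\sigma_0^2k^2}+k\Big(\frac13\log n+\log p\Big).$$

This calculation alone cannot prove the theorem. It is accurate only to $o(\log n)$ per split, whereas a useless split in a nearly empty node costs only about $\beta\log\log n$. To exclude such splits, the proof compares every ensemble with an additive ensemble under the same noise. The comparison ensemble is built by averaging along a few random axis-parallel lines. This is a sampled version of the main-effect functions whose jumps Horiguchi et al. (2021) counted.

### 3.1 Can counts select variables?

Put $\pi_j=J_j/\sum_iJ_i$.

**Corollary 1.** *Under A.1–A.3, $\sum_{j=1}^p|\hat\pi_j-\pi_j|\to0$ in probability. For every fixed threshold $0<t<\min_{j\le p_0}\pi_j$, the set $\{j:\hat\pi_j>t\}$ equals $\{1,\dots,p_0\}$ with probability tending to one.*

When $p$ is large, the prior places almost all splits on inert inputs. The posterior places almost none there, even if $p\gg n$.

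### 3.2 What do counts say about Sobol' indices?

For independent inputs and additive $f$, the first-order and total-effects indices of Sobol' (1993) both equal $S_j=\operatorname{Var}f_j(X_j)/\operatorname{Var}f(\mathbf X)$.

**Corollary 2.** *Let the inputs be independent and uniform.*

*(a) If the components are multiples of one function, as when $f$ is linear, then $\pi_j=S_j^{1/3}/\sum_iS_i^{1/3}$.*

*(b) Any two probability vectors of length $p_0$ with positive entries are the vectors $(S_j)$ and $(\pi_j)$ of some smooth additive $f$.*

Thus counts compress differences in variance even when the components have the same shape. When the shapes differ, a ranking that disagrees with the Sobol' indices can persist for all large $n$.

### 3.3 What does an interaction do to the counts?

**Theorem 2.** *Assume A.2 and A.3. Let $f=h(x_1,x_2)+\sum_{j=3}^{p_0}f_j(x_j)$ be fixed, with $f_j\in C^1$, $h\in C^2$ and $\partial_1\partial_2h\not\equiv0$. Put*
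$$m'=m-p_0+2,\qquad \theta=\Big(1+\frac1{2m}\Big)\frac{m'}{3m'+1}.$$
*For every $\delta>0$, the posterior concentrates on $N_1+N_2\ge n^{\theta-\delta}$. If $m>3(p_0-2)$, then $\theta>1/3$.*

An interaction of arbitrarily small variance therefore raises the combined count of its two inputs by a power of $n$, although the power is small when $m$ is large. The theorem covers Friedman's test function. It also covers $(x_1-0.5)(x_2-0.5)+0.5(x_3-0.5)$, for which Horiguchi et al. (2021) observed inflated counts.

### 3.4 What happens with many trees?

Chipman et al. (2010) advise using few trees for variable selection. The next theorem shows that some such restriction is necessary.

**Theorem 3.** *Assume A.1. Let $p$ be fixed, let $Q$ have a fixed bounded density, and let $G$ and the hyperparameters be as in A.3. If $m\ge n^{1/2+\eta}$ for some $\eta>0$, then $\hat\pi_j\to1/p$ in probability for every $j$, active or inert.*

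## 4. Applications

The table evaluates the limit for two functions of independent uniform inputs. The first is the additive part of Friedman's function.

| $f$ | Sobol' indices $S_j$ | Limiting proportions $\pi_j$ |
|---|---|---|
| $20(x_1-0.5)^2+10x_2+5x_3$ | 0.176, 0.659, 0.165 | 0.369, 0.387, 0.244 |
| $x_1+0.1\sin(8\pi x_2)$ | 0.943, 0.057 | 0.431, 0.569 |

In the first row, $x_2$ explains almost four times as much variance as $x_1$, yet their counts are nearly equal. In the second, an input that explains under 6% of the variance receives most of the splits.

## 5. Summary and Discussion

For additive functions, BART's counts estimate the roughness functional $\int|f_j'|^{2/3}q_j^{1/3}$. It vanishes exactly for inert inputs, which justifies counts as a screening device. It is not determined by the variance of $f_j$, which explains why counts and Sobol' indices disagree.

The results have limits. They concern the exact posterior, with fixed hyperparameters and no minimum node size, and not the output of a finite Markov chain. Convergence may be slow, since some splits are excluded only by a penalty of order $\log\log n$. The restriction $\gamma<1/2$ comes from the proof. For functions with interactions we obtain only the lower bound of Theorem 2. The limiting proportions in that case remain open, as does the growth rate of $m$ at which they stop being informative.

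## Appendix. Proofs of Theorems

### Notation and basic facts

Dividing the response by $\sigma_0$, we assume $\sigma_0=1$. Put
$$\ell=\log n,\quad \lambda=\ell/3+\log p\asymp\ell,\quad K=(n/\lambda)^{1/3},\quad \kappa_j=12^{-1/3}J_j,\quad\kappa=\sum_j\kappa_j .$$
Note that $n/K^2=K\lambda$. Theorem 1 asserts that $\sum_{j\le p}|N_j/K-\kappa_j|\to0$.

The letter $C$ denotes constants that do not depend on $n$, and "whp" means with probability tending to one under the law of the data. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(Q)$. We write $|\cdot|_n$ and $\langle\cdot,\cdot\rangle_n$ for the Euclidean norm and inner product on $\mathbb R^n$, identifying a function with its values on the design. Until the end of the proof of Theorem 1, $j$ ranges over $1,\dots,p_0$, and "additive" means additive in these inputs.

**(F1)** The conditional density of $X_j$ given any set of other inputs is a mixture of the densities in A.2. Hence $(X_1,\dots,X_{p_0})$ has a density bounded above and below. Every additive $u$ can therefore be written as $\sum_ju_j$ with $\sum_j\|u_j\|^2\le C\|u\|^2$.

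**(F2)** If $v$ does not depend on $x_j$, then $\mathbb E[v\mid X_j=t]=\mathbb E[v\,q_j(t\mid\mathbf X_{-j})]/q_j(t)$ is $C\|v\|$-Lipschitz in $t$. So if $u(x_j)$ has $Q$-mean zero on each interval of a partition of mesh $a$, then $|\langle u,v\rangle|\le Ca\|u\|\|v\|$.

**(F3)** Let $\mathcal A$ be the space of additive functions whose components are constant on grid cells. By (F1), $\|a\|_\infty^2\le CG\|a\|^2$ on $\mathcal A$. The matrix Chernoff bound (Tropp, 2012, Theorem 1.1) states the following. If independent positive semidefinite $d\times d$ matrices have norms at most $b$ and their sum has mean $I$, then the sum is within $\delta<1$ of $I$ except with probability $2de^{-\delta^2/(3b)}$. Hence whp
$$\big||a|_n^2-n\|a\|^2\big|\le n^{4/5}\|a\|^2\quad\text{for all }a\in\mathcal A.$$
Under A.1, $f$ is within $C/G$ of $\mathcal A$ in supremum norm. It follows that $\langle u,v\rangle_n=n\langle u,v\rangle+o(K)$, uniformly over $u,v\in\mathcal A\cup(\mathcal A-f)$ of norm $O(\ell/K)$.

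**(F4)** Take at most $e^d$ subspaces of $\mathbb R^n$, each of dimension at most $d$ and determined by the design. By chi-square tail bounds, $|\langle\epsilon,v\rangle_n|\le C\sqrt d\,|v|_n$ on their union, except with probability $e^{-d}$.

**(F5)** The trees of an ensemble with $N$ splits have at most $2^{2N+m}$ possible shapes. For large $n$, at most $n^{1/10}$ nodes have depth below $\ell/10$. The product of the split probabilities is thus at most $e^{n^{1/9}}C^N\ell^{-\beta N}$. In particular, $\Pi(N>H)\le e^{-2H}$ for $H\ge n^{1/4}$.

Write $r=\mathcal E-f$, and let $\bar r$ be $r$ clipped to $[-1,1]$. The likelihood ratio with known variance is
$$L(\mathcal E)=\exp\big(\langle\epsilon,r\rangle_n-|r|_n^2/2\big).$$
After integrating out $\sigma^2$, the posterior is proportional to $\tilde L\,d\Pi$, where
$$\tilde L=(1-b_n^{-1}\log L)^{-a_n},\qquad a_n=n/2+O(1),\qquad b_n=|\epsilon|_n^2/2+O(1).$$
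Thus $\tilde L$ increases with $L$, and $\tilde L\ge L^{a_n/b_n}$. Whp, $\tilde L/L\to1$ uniformly where $|\log L|\le n^{2/5}$.

The first lemma is a standard contraction argument in the manner of Ghosal et al. (2000). It does not use additivity.

**Lemma 1.** *Suppose $\int\tilde L\,d\Pi\ge e^{-H}$ whp, where $n^{1/4}\le H\le n^{3/4}$. Then the posterior concentrates on*
$$N\le H,\qquad\max|\mu|\le n,\qquad |r|_n^2+n\|\bar r\|^2\le C(H+N\ell).\tag{1}$$

*Proof.* Let $D$ be the likelihood ratio of $(f,\sigma^2)$ to $(f,1)$, integrated over the prior of $\sigma^2$. Restricting to $|\sigma^2-1|\le n^{-1/2}$ shows that $D\ge1/n$ whp. For a fixed set $B$, the variable $D\int_B\tilde L\,d\Pi$ has mean $\Pi(B)$. So whp the posterior probability of $B$ is at most $n^2e^H\Pi(B)$. With (F5) and Gaussian tails, this gives the first two bounds.

There are $e^{O((N+1)\ell)}$ choices of shapes and rules with $N$ splits. By (F4), whp $\log L\le C(N+1)\ell-|r|_n^2/4$ for all ensembles. The set $\{\log L<-3H\}$ is negligible, because $\tilde L\le e^{-2H}$ on it. This bounds $|r|_n^2$.

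Finally, the functions $\bar r$ with $N$ splits and $\max|\mu|\le n$ have a uniform $1/n$-net of size $e^{O((N+1)\ell)}$. Bernstein's inequality and a union bound give $n\|\bar r\|^2\le2|\bar r|_n^2+C(N+1)\ell$ for all of them, whp. ∎

### Additive step functions

Assume A.1–A.3. Given sets $\mathcal S_j$ of grid points and coefficients $\Delta$, put
$$g=\Delta_0+\sum_j\sum_{c\in\mathcal S_j}\Delta_{jc}\mathbf 1\{x_j\ge c\}.$$
We regard $g$ as the pair $(\mathcal S,\Delta)$. Let $\nu$ be counting measure in $\mathcal S$ times Lebesgue measure in $\Delta$. We use the following quantities.

- $k_j=|\mathcal S_j|$ and $k=\sum_jk_j$.
- An interval of the partition defined by $\mathcal S_j$ is *short* if its length is below $1/(K\ell)$. There are $s_j$ short intervals, and $s=\sum_js_j$.
- $h_{jc}$ is the number of grid points strictly between the two neighbors of $c$ in $\mathcal S_j\cup\{0,1\}$. In units of $1/G$, it is at least the length of either adjacent interval.
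- $W(\mathcal S)=\prod_j\prod_{c\in\mathcal S_j}(p\,h_{jc})^{-1}$.

Let $\mathcal G$ be the set of $g$ with $k\le K\ell^2$, $\|g-f\|_\infty\le p_0+1$ and $\|g-f\|\le\ell/K$. Let $P$ be the orthogonal projection of $\mathbb R^n$ onto $\mathcal A$, and put
$$L^\circ(\mathcal E)=\exp\big(\langle\epsilon,Pr\rangle_n-|Pr|_n^2/2\big).$$
This is the conditional expectation of $L(\mathcal E)$ given the design and $P\epsilon$. For a large constant $C_0$, define
$$Z=\int_{\mathcal G}L^\circ(g)\,e^{-C_0(k+1)}\ell^{-\beta k}W(\mathcal S)\,d\nu .$$

**Lemma 2.** *Whp, $\int\tilde L\,d\Pi\ge e^{-o(K)}Z$ and $Z\ge\exp\{-(3\kappa/2+o(1))K\lambda\}$.*

*Proof.* We first build a tree that splits only on $x_j$, at the points of $\mathcal S_j$. Measure lengths in units of $1/G$, and delete the points in rounds $i=1,2,\dots$. In round $i$, call a surviving point *ready* if its two current neighbors are at most $2^i$ apart. Delete every other ready point, starting with the first.

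Points deleted in one round are not adjacent, and all points are gone after $O(\log G)$ rounds. Inserting them in reverse order gives a tree of depth $O(\ell)$. A point deleted in round $i$ splits a node of width at most $2^i$.

Gaps created before round $i$ have length at most $2^{i-1}$. So a point $c$ that is not ready in round $i$ borders an original gap longer than $2^{i-1}$. This can happen in at most $1+\log_2h_{jc}$ rounds. The number of ready points, summed over rounds, is at most $2k_j$. Hence the product of the node widths is at most $8^{k_j}\prod_ch_{jc}$.

Use this tree as tree $j$, and leave the other $m-p_0$ trees unsplit. These shapes and rules have prior probability at least $C^{-k-1}\ell^{-\beta k}W(\mathcal S)$. The terminal node parameters are a volume-preserving linear function of $\Delta$ and of the values of $m-1$ of the trees at the origin. If those values lie in $[-1,1]$ and $g\in\mathcal G$, all parameters are bounded. Their density is then at least $C^{-k-1}$. So the prior law of these additive ensembles dominates the weight in $Z$.

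By (F3) and (F4), whp $|\log L|\le CK\ell^3$ on $\mathcal G$, so $\tilde L/L\to1$ there. Also $L(g)/L^\circ(g)$ does not depend on $g\in\mathcal A$. It equals $e^{o(K)}$ whp, since $|(I-P)f|_n^2\le Cn/G^2=o(K)$. This proves the first claim.

For the second, let $\varphi_j=(f_j'^2q_j)^{1/3}$ and fix $\eta>0$. Place $k_j=\lceil\kappa_jK\rceil$ cuts at equally spaced quantiles of the density proportional to $\varphi_j+\eta$, rounded to the grid. On each interval use the $Q$-mean of $f_j$. The squared error of component $j$ is
$$\frac{(J_j+\eta)^2}{12k_j^2}\int\frac{\varphi_j^3}{(\varphi_j+\eta)^2}+o(K^{-2})\le\frac{\kappa_j+C\eta}{K^2}.$$
The cross terms are $O(K^{-3})$ by (F2).

Now allow every cut and every height to move by $1/(K\ell)$. This changes $g$ by $o(1/K)$ in norm. It gives at least $(G/(K\ell))^k$ sets $\mathcal S$, each with all $h_{jc}=O(G/K)$ and with $\Delta$-volume at least $(K\ell)^{-k-1}$. Their total weight in $Z$ is at least
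$$(pK)^{-k}e^{-O(K\log\ell)}=e^{-(\kappa+o(1))K\lambda}.$$
On this set $|g-f|_n^2\le(\kappa+C\eta)K\lambda$, by (F3). By Jensen's inequality, the logarithm of the average of $L^\circ$ over it is at least $-(\kappa+C\eta)K\lambda/2-O_P(\sqrt{K\ell})$. Let $\eta\downarrow0$. ∎

Lemma 1 therefore applies with $H=2\kappa K\lambda$. On the set (1),
$$N\le CK\ell,\qquad |r|_n^2\le CK\ell^2,\qquad \|\bar r\|^2\le C(1+N/K)K^{-2}\le C\ell K^{-2}.\tag{2}$$

Next let $M=\lceil K\sqrt\ell\rceil$. Divide $[0,1]$ at grid points into $M$ *coarse cells* of length at most $2/M$. Let $P_*$ project $\mathbb R^n$ onto the additive functions with components constant on coarse cells. Put
$$\Gamma(g)=\frac{|P_*(g-f)|_n^2}{K\lambda},\qquad \xi_j=\frac{k_j-s_j}{K}.$$

**Lemma 3.** *(a) Fix $\eta>0$. Whp, uniformly over $g$ with $k=O(K)$ and $\|g-f\|\le\ell/K$,*
$$\Gamma(g)\ge\sum_j\frac{\kappa_j^3}{(\xi_j+\eta)^2}-o(1).$$
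*(b) The integral of $W\,d\nu$ over the part of $\mathcal G$ with given values $(k_j,s_j)_j$ is at most*
$$\exp\{-\lambda(k-s/4)+C(k+K)\log\ell\}.$$

*Proof.* (a) The short intervals have total length $o(1)$. Divide the other intervals of $\mathcal S_j$ into at most $(\xi_j+\eta)K+1$ pieces of length at most $1/(\eta K)$. For a piece $I$, let $I'$ be the union of the coarse cells inside it.

On each coarse cell in $I'$, let $v_j$ be the $Q$-mean of $f_j$ over $I'$ minus its $Q$-mean over the cell. Put $v_j=0$ elsewhere. Then $v_j$ has mean zero on each piece. The component $g_j$ is constant on each piece, so $\langle v_j,g_j-f_j\rangle=\|v_j\|^2$.

Choose $t_I\in I$. Since $f_j'$ and $q_j$ are uniformly continuous and $1/M=o(1/K)$,
$$\|v_j\|^2=\frac1{12}\sum_I\big(\varphi_j(t_I)|I|\big)^3+o(K^{-2})\ge\frac{\kappa_j^3}{(\xi_j+\eta)^2K^2}-o(K^{-2}).$$
The last step is Hölder's inequality together with $\sum_I\varphi_j(t_I)|I|\to J_j$.

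Let $v=\sum_jv_j$. By (F1) and (F2), both $\langle v,g-f\rangle$ and $\|v\|^2$ equal $\sum_j\|v_j\|^2+o(K^{-2})$. Now apply (F3) to
$$|P_*(g-f)|_n^2\ge2\langle v,g-f\rangle_n-|v|_n^2 .$$

(b) Bound each $h_{jc}$ below by the gap to the left of $c$, and sum over the gaps. This gives $\sum_{\mathcal S}W(\mathcal S)\le(\ell/p)^k$.

Fix $\mathcal S$. By (F1), after a constant is added, the $d=k_j+1$ heights of $g_j$ lie in a ball of radius $C\ell/K$ for the $L^2[0,1]$ norm. Enlarging $C$, that constant can range over an interval of length $1/K$. So the admissible jumps of $g_j$ have volume at most
$$K\Big(\frac{C\ell}{K\sqrt d}\Big)^d\prod_I|I|^{-1/2}\le K\,(C\ell^{3/2})^d\,K^{-d}\,(K/d)^{d/2}\,(G/K)^{s_j/2},$$
where $I$ runs over the intervals of $\mathcal S_j$. The coefficient $\Delta_0$ is bounded. The claim follows from $(K/d)^{d/2}\le e^K$, $\log K=\ell/3-O(\log\ell)$ and $\frac12\log(G/K)\le\ell/12\le\lambda/4$. ∎

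### Replacing an ensemble by an additive step function

The construction below uses Maurey's sampling idea (Pisier, 1981). Put
$$R=\lceil\ell^6\rceil,\qquad\omega=\lceil\log\ell\rceil,\qquad T=\omega^2 .$$
Divide $[0,1]$ at grid points into $R$ *blocks* with lengths in $[1/(2R),2/R]$. Fix a point $t_b$ in each block $b$.

Draw $\mathbf z_1,\dots,\mathbf z_R$ independently from $Q$. The $\rho$th *$j$-line* consists of the points obtained from $\mathbf z_\rho$ by replacing its $j$th coordinate by $t\in[0,1]$. Write $\bar r_{j\rho}(t)$ for $\bar r$ along this line. A node with rule $(j,c)$ is *visible* if its box meets a $j$-line. That line is then said to *hit* the location $(j,c)$.

For $i\in\{T,R\}$ and $t$ in block $b$, define
$$e_j^{i}(t)=\frac{\sum_{\rho\le i}q_j(t_b\mid\mathbf z_{\rho,-j})\,\bar r_{j\rho}(t)}{\sum_{\rho\le i}q_j(t_b\mid\mathbf z_{\rho,-j})}.$$
Let $\psi$ be the $L^2(Q)$ projection of $\bar r-\sum_je_j^R$ onto the additive functions with components constant on blocks. Let $U$ be an additive step function with cuts at the interior block endpoints, whose coefficients $\Delta$ are independent and uniform on $[0,n^{-2}]$. Put
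$$g=f+\sum_je_j^R+\psi+U.\tag{3}$$

We extend the prior and the posterior to triples $(\mathcal E,\mathbf z,U)$, with $\mathbf z$ and $U$ independent of everything else. A triple is *good* if (1) holds and:

- **(G1)** $|r|\le1$ on every line;
- **(G2)** $\|e_j^i-\mathbb E[\bar r\mid X_j]\|^2\le\omega\|\bar r\|^2/i$ for all $j$ and $i\in\{T,R\}$;
- **(G3)** at most $N/\omega$ locations are hit by one of the first $T$ lines but by fewer than $R/T^2$ lines in all.

Given an ensemble satisfying (1), each condition fails with probability $o(1)$, uniformly.

For (G1), if $|r|>1$ at a point of a line, then $|r|>1/2$ on the corresponding grid cell of that line. By Markov's inequality and (2), this happens with probability at most $CRG\|\bar r\|^2=o(1)$.

For (G2), let
$$\mu_b(t)=\mathbb E[q_j(t_b\mid\mathbf z_{1,-j})\,\bar r_{j1}(t)]/q_j(t_b).$$
Then $e_j^i(t)-\mu_b(t)$ is a sum of $i$ independent centered terms, divided by a quantity at least $i/\bar q$. Its mean square is at most $C\,\mathbb E\bar r_{j1}(t)^2/i$. Also, $\mu_b(t)$ differs from $\mathbb E[\bar r\mid X_j=t]$ by at most $C\,\mathbb E|\bar r_{j1}(t)|/R$. Integrate in $t$ and apply Markov's inequality.

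For (G3), exchangeability of the lines shows that the expected number of such locations is at most $N/T=N/\omega^2$.

Hence the posterior concentrates on good triples.

For a good triple, $\bar r=\mathcal E-f$ on the lines. Within each block, $f_j+e_j^R$ is then a weighted average of $\mathcal E$ along the $j$-lines, plus a constant. So $g$ is an additive step function. We take its cut sets to be
$$\mathcal S_j=\{\text{interior block endpoints}\}\cup\{c:(j,c)\text{ is hit}\}.$$
In particular $k_j\le N_j+R$. By (G2), $\|e_j^R\|+\|\psi\|\le C\|\bar r\|$, and by (F1), $\|\psi\|_\infty\le C\sqrt R\,\|\psi\|=o(1)$. Thus $g\in\mathcal G$.

**Lemma 4.** *Let $B$ be a set of good triples that may depend on the design but not on $\epsilon$. Whp its posterior probability is at most*
$$e^{o(K)}Z^{-1}\int_BL^\circ(g)\,d\Pi .$$

*Proof.* On (1), whp $|\log L|\le CK\ell^2$, so $\tilde L\le2L$. Markov's inequality, conditionally on the design and $P\epsilon$, gives $\int_BL\,d\Pi\le n\int_BL^\circ(\mathcal E)\,d\Pi$ whp. By Lemma 2, it remains to show that $\log L^\circ(\mathcal E)\le\log L^\circ(g)+o(K)$, whp and uniformly over good triples.

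Put $v=P(\mathcal E-g)$. By (F3) and (F4),
$$\log L^\circ(\mathcal E)-\log L^\circ(g)\le\langle\epsilon,v\rangle_n+|g-f|_n|v|_n\le C\sqrt{K\ell^3}\,|v|_n .$$
So it suffices to prove $|v|_n^2=o(K/\ell^3)$.

Let $u=\bar r-(g-f)$, so that $\mathcal E-g=u+(r-\bar r)$. The function $u+U$ is orthogonal to the block-constant additive functions. By (G2) and (F2), $\mathbb E[u+U\mid X_j]$ is within $C\sqrt{\omega/R}\,\|\bar r\|$ of a block-constant function of $x_j$. Being orthogonal to such functions, it has norm at most this distance. Therefore
$$n\|\mathbb E[u\mid X_j]\|^2\le C\omega K\ell^2/R+o(1)=o(K/\ell^3).\tag{4}$$

By (F1), (F3) and the Cauchy–Schwarz inequality,
$$|v|_n^2\le\frac{CG}n\sum_j\sum_I\Big(\sum_{i:X_{ij}\in I}(\mathcal E-g)(\mathbf X_i)\Big)^2,\tag{5}$$
where $I$ runs over the grid cells. Split each inner sum into three parts:

1. the mean $n\,\mathbb E[u\,\mathbf 1\{X_j\in I\}]$;
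2. the deviation $d_{jI}$ of the sum of $u$ from that mean;
3. the sum of $r-\bar r$.

By (4), the first parts contribute $o(K/\ell^3)$ to (5).

The possible functions $u$ are uniformly bounded and satisfy $n\|u\|^2\le CK\ell^3$. They lie in a deterministic class with these properties that has a uniform $1/n$-net of size $e^{O(K\ell^3)}$. Bernstein's inequality gives $\max_I|d_{jI}|\le CK\ell^3$ for all of them, whp. A further union bound over the $2^G$ choices of signs gives $\sum_I|d_{jI}|\le CG$, since $G\ge K\ell^3$. Thus $\sum_Id_{jI}^2\le CK\ell^3G$.

Finally, $\sum_i|r-\bar r|(\mathbf X_i)\le|r|_n^2\le CK\ell^2$. So the second and third parts contribute at most $CK\ell^3G^2/n$ to (5). This is $o(K/\ell^3)$ because $\gamma<1/2$. ∎

We now bound the prior law of $g$. A hit location is *free* if it is not a block endpoint. A free location $(j,c)$ is *regular* if all of the following hold:

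- $h_{jc}\ge R^5$;
- it is hit by one of the first $T$ lines;
- it is hit by at least $R/T^2$ lines.

Let $y$ be the number of free locations that are not regular.

**Lemma 5.** *Fix the lines. Restrict the prior to good triples with exactly $N$ splits and $y\le y_0$. The resulting law of $g$ has $\nu$-density at most*
$$e^{o(K)}\,C^N\ell^{-\beta N}\,T^{4k}R^{3y_0}\,W(\mathcal S).$$

*Proof.* Sort the free locations into three types. Type 1 are the regular locations with exactly one visible node. Type 2 are the other regular locations. Type 3 are the irregular locations. Their numbers are $n_1$, $n_2$ and $y$, and $n_1+n_2+y\le N$. At each free location, choose by a fixed rule a visible node of least depth, called its *representative*.

*Shapes and rules.* Mark each representative, and at each type 2 location also mark a second visible node. Label each marked node by a line that meets it, in the direction of its split variable. For type 1, use one of the first $T$ lines.

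Fix $\mathcal S$. A *description* records:

- the tree shapes;
- for each marked node, its variable, type, label, and whether it is a representative;
- for each free location, its type and the trees and labels of its marked nodes.

For given $(n_1,n_2,y)$ there are at most $C^NT^{2n_1}R^{4n_2+2y}$ descriptions.

A description determines the rule of each marked node. Indeed, a $j$-line meets both children of a node only if that node splits on $x_j$. Hence the $j$-splits of one tree that meet one $j$-line have cutpoints that increase in the in-order traversal of the tree. This fixes the matching between marked nodes and locations.

The ancestors of a visible $j$-split that also split on $x_j$ are visible. So the $j$-range of a marked node with rule $(j,c)$ has its endpoints in $\mathcal S_j\cup\{0,1\}$, and it offers at least $h_{jc}$ cutpoints. Grow the trees from the top and use (F5). The probability of obtaining $\mathcal S$ with a given description is at most
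$$e^{o(K)}C^N\ell^{-\beta N}\,W(\mathcal S)\,R^{-5n_2}.\tag{6}$$
The last factor comes from the second marked nodes. The factors of $W$ at block endpoints are absorbed in $e^{o(K)}$.

*Jumps.* Condition on all shapes and rules. On good triples, the vector of jumps of $g$ at the free locations is $A\boldsymbol\mu$, where $\boldsymbol\mu$ lists the $N+m$ terminal node parameters. Row $(j,c)$ of $A$ computes a weighted average, over the $j$-lines, of the jump of $\mathcal E$ at $x_j=c$. Each weight is at least $1/(\bar q^2R)$.

Let $V$ have one column for each free location: the indicator of the terminal nodes in the right subtree of its representative. Consider an off-diagonal entry of $AV$ in row $(j,c)$. It can be nonzero only if the right child of the column's representative meets a $j$-line and has a face at $x_j=c$. That face is created by a visible strict ancestor with rule $(j,c)$. So the representative of $(j,c)$ has smaller depth than the representative of the column.

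Thus $AV$ is triangular when ordered by depth. Each diagonal entry is the total weight of the lines that meet the representative. Hence
$$|\det AV|\ge C^{-N}T^{-2n_1}R^{-n_2-y}.$$

The columns of $V$ indicate sets that are nested or disjoint. Subtracting from each set its maximal proper subsets in the family is a column operation of determinant one, and it leaves disjoint sets. So $\det V^\top V$ is a product of integers with sum at most $N+m$, and is at most $e^{N+m}$. By the Cauchy–Binet formula and the Cauchy–Schwarz inequality,
$$\det AA^\top\ge(\det AV)^2/\det V^\top V.$$
The Gaussian vector $A\boldsymbol\mu$ therefore has density at most $C^NT^{2n_1}R^{n_2+y}$.

Given the ensemble, the remaining coefficients of $g$ have density at most $n^{2(p_0R+1)}=e^{o(K)}$, because of $U$. Multiply these two density bounds by (6) and by the number of descriptions, and sum over $(n_1,n_2,y)$. The powers of $R^{n_2}$ cancel. ∎

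### Proof of Theorem 1

We work with good triples and the function $g$ in (3). A statement with $o(1)$ below means that the posterior concentrates on it for every fixed tolerance.

**Step 1: the visible cuts have the claimed counts.** Put
$$\Psi(g)=\frac{\Gamma(g)}2+\frac{k-s/4}K=\frac{\Gamma(g)}2+\sum_j\xi_j+\frac{3s}{4K}.$$
Let $B$ be the set of good triples with $\Psi\ge3\kappa/2+\delta$. For $\eta\in(0,1)$,
$$\mathbb E[L^\circ(g)\mid\text{design},P_*\epsilon]\le\exp\Big\{-(1-\eta)K\lambda\frac{\Gamma(g)}2+\frac{|P_*\epsilon|_n^2}{2\eta}\Big\}.$$
Whp $|P_*\epsilon|_n^2\le2p_0M=o(K\lambda)$.

Sum Lemma 5 over $N$ with $y_0=k$. This bounds the density of $g$ by $e^{o(K)}\ell^{Ck}W(\mathcal S)$. By Lemma 3(b), the part of $B$ with given $(k_j,s_j)_j$ contributes at most
$$\exp\big\{-(1-\eta)(3\kappa/2+\delta)K\lambda-\eta\lambda(k-s/4)+Ck\log\ell+o(K\lambda)\big\}$$
to the conditional expectation of $\int_BL^\circ(g)\,d\Pi$. Since $s\le k+p_0$, the two middle terms have sum at most $O(\ell)$. There are only polynomially many parts.

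Take $\eta$ small. Markov's inequality and Lemmas 2 and 4 show that the posterior probability of $B$ tends to zero.

Hence $\Psi\le3\kappa/2+o(1)$, and in particular $k=O(K)$. Lemma 3(a) now gives, for every $\eta>0$,
$$\sum_j\Big(\frac{\kappa_j^3}{2(\xi_j+\eta)^2}+\xi_j\Big)+\frac{3s}{4K}\le\frac32\kappa+o(1).$$
The function $x\mapsto\kappa_j^3/(2x^2)+x$ has its unique minimum $3\kappa_j/2$ at $x=\kappa_j$. Letting $\eta\downarrow0$, we obtain
$$k_j/K=\kappa_j+o(1),\qquad s=o(K),\qquad\Gamma(g)\le\kappa+o(1).\tag{7}$$

**Step 2: the total count is $O(K)$.** For constants $a,b>0$, consider the good triples with
$$k\le2\kappa K,\qquad N\ge k+aK,\qquad y\le bK.$$
Sum Lemma 5 over these $N$, and note that $T^{4k}=\ell^{o(K)}$. The density of $g$ is at most $\ell^{(-\beta a+18b+o(1))K}$ times the weight that defines $Z$. By Lemma 4, whp the posterior probability of these triples is at most
$$\exp\{(-\beta a+18b+o(1))K\log\ell\}.\tag{8}$$
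Here the random quantity $Z$ has cancelled, so no estimate of it is needed.

Since $y\le k$, we may take $b=2\kappa$ and $a$ large. This shows that $N=O(K)$. By (2), it follows that $\|\bar r\|=O(1/K)$.

**Step 3: almost all locations are regular.** Define $g'$ by (3), with $e_j^T$ in place of $e_j^R$ and with the same $\psi$ and $U$. Its cuts are the block endpoints and the locations hit by the first $T$ lines. Let $k_j'\le k_j$ be their numbers.

By (G2) and Step 2, $\|g'-g\|\le C\|\bar r\|/\sqrt\omega=o(1/K)$. So (F3) and (7) give $\Gamma(g')\le\kappa+o(1)$. Lemma 3(a), applied to $g'$, yields
$$\sum_j\frac{\kappa_j^3}{(k_j'/K+\eta)^2}\le\sum_j\kappa_j+o(1)\quad\text{for every }\eta>0.$$
As $k_j'/K\le\kappa_j+o(1)$ for each $j$, this forces $k_j'/K=\kappa_j+o(1)$.

A location with $h_{jc}<R^5$ has a short interval on its left, because $R^5/G<1/(K\ell)$. Using (G3),
$$y\le\sum_j(k_j-k_j')+N/\omega+s=o(K).$$

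**Step 4: conclusion.** Apply (8) with any $a>0$ and $b=\beta a/36$. By Step 3, $N\le k+o(K)=(\kappa+o(1))K$.

On the other hand, each active input has at least $k_j-R=(\kappa_j-o(1))K$ distinct split rules. These lower bounds sum to $(\kappa-o(1))K$. All other splits, including repeated rules and all splits on inert inputs, therefore number $o(K)$. ∎

### Proof of Corollaries 1 and 2

Corollary 1 follows from Theorem 1, since $\sum_j|N_j/N-\pi_j|\le2$.

Multiplying a component by $b$ multiplies its variance by $b^2$ and its functional $J$ by $|b|^{2/3}$. This gives Corollary 2(a).

For (b), let $\phi_a$ be $\sin(ax)$ scaled to unit variance, for $a\ge1$. The value $J(\phi_a)$ is continuous in $a$ and tends to infinity. For a large constant $C$, choose $a_j$ with $J(\phi_{a_j})=C\pi_jS_j^{-1/3}$, and take $f_j=S_j^{1/2}\phi_{a_j}$. ∎

### Proof of Theorem 2

**The posterior is accurate.** We use the sparse grid combination technique of Griebel et al. (1992). Let $b=\lceil n^{1/(3m'+1)}\rceil$ and $\varepsilon=b^{-m'}$. For $1\le i\le m'$, partition $[0,1]$ at the points $\lfloor Gk/b^i\rfloor/G$. These partitions are nested and have mesh at most $2b^{-i}$.

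Let $I_i^1$ and $I_i^2$ be the operators that replace $x_1$ and $x_2$, respectively, by the left endpoint of its interval. Put $I_0^1=0$ and
$$\tilde h=\sum_{i=1}^{m'}(I_i^1-I_{i-1}^1)I^2_{m'+1-i}h .$$
Each summand is a single tree with $b^{m'+1}$ terminal nodes. The error is
$$h-\tilde h=(1-I^1_{m'})h+\sum_{i=1}^{m'}(I_i^1-I_{i-1}^1)(1-I^2_{m'+1-i})h=O(\varepsilon).$$
Here the terms with $i\ge2$ are mixed differences over rectangles of area $O(\varepsilon)$, and the other two terms are first differences of step $O(\varepsilon)$. Each $f_j$ is approximated to $O(\varepsilon)$ by one further tree with $b^{m'}$ terminal nodes.

Prescribing one of these splits, or one parameter to within $1/n$, costs a prior factor of at least $n^{-C}$. Since $n\varepsilon^2=O(b^{m'+1})$, fact (F4) gives $\int\tilde L\,d\Pi\ge\exp(-C\ell b^{m'+1})$ whp. By Lemma 1, the posterior concentrates on $\|\bar r\|\le C\ell\varepsilon$.

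**Accuracy requires many splits.** We average over rectangles of fixed area and varying shape, an idea that goes back to Roth (1954). Fix $\zeta\in(0,1/2)$ and suppose that $N_1+N_2+1\le\varepsilon^{-1-\zeta/m}$.

Choose a square $D$ in the interior of $[0,1]^2$ such that $\partial_1\partial_2h$ is bounded away from zero near $D$. Put $A=\ell^2\varepsilon$. Draw a rectangle with sides $a$ and $A/a$, where $\log a$ is uniform on $[\log(A\ell),\log(1/\ell)]$ and the lower left corner is uniform on $D$. Draw the other inputs independently from their law under $Q$.

Fix a tree and the other inputs. Call a corner *isolated* if its terminal node contains no other corner. A box that contains two opposite corners contains all four. So the mixed difference of the tree over the rectangle vanishes unless at least two corners are isolated.

The tree divides $D$ into at most $N_1+N_2+1$ boxes, with sides $u_k$ and $v_k$. Given $a$, each corner is within $o(1)$ of uniform on $D$ in total variation. An isolated corner must lie within $a$ of one specified side of its box and within $A/a$ of another. Moreover,
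$$\int_0^\infty\min(a,u)\min(A/a,v)\,\frac{da}a\le uv\Big(2+\log\Big(1+\frac A{uv}\Big)\Big).$$
Sum this over the boxes and apply Jensen's inequality. A given corner is isolated with probability at most
$$\frac{2+\log\big(1+A(N_1+N_2+1)/|D|\big)}{\log(1/(A\ell^2))}+o(1)\le\frac\zeta m+o(1).$$

Each tree therefore has a nonzero mixed difference with probability at most $2\zeta/m+o(1)$. With probability at least $1-2\zeta-o(1)$, the mixed difference of $\mathcal E$ is zero, while that of $f$ has size at least $A/C$. Then $|\bar r|\ge A/(4C)$ at some corner.

By A.2, each corner has a bounded density with respect to $Q$. Hence $\|\bar r\|\ge\ell^2\varepsilon/C$, which contradicts $\|\bar r\|\le C\ell\varepsilon$ for large $n$. Letting $\zeta\uparrow1/2$ gives the exponent $\theta$.

Finally, $\theta>1/3$ is equivalent to $3m'>2m$, that is, to $m>3(p_0-2)$. ∎

### Proof of Theorem 3

The depth argument in (F5), with a large fixed depth in place of $\ell/10$, shows that the size of one tree has exponential moments uniformly in $n$. By symmetry, each input has the same positive expected count. Hence, for each $\delta>0$,
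$$\Pi(|N_j/N-1/p|>\delta)\le Ce^{-m/C}.$$
By Markov's inequality, it suffices to show that the ratio of the marginal likelihood to the true likelihood is at least $e^{-o(m)}$ whp.

Condition the prior on the event that $\sigma^2\in[1,1+1/n]$ and that every rule $(j,c)$ is the only split of at least $m/(CG)$ trees. By Chernoff's inequality, this event has probability at least $1/(Cn)$.

Given the shapes and rules, the response vector has law $N(0,\sigma^2I+\Sigma)$. Here $\Sigma=(\tau^2/m)\Phi\Phi^\top$, and the columns of $\Phi$ are the indicators of the terminal nodes. Twice the Kullback–Leibler divergence of the true law from this law is at most
$$1+\log\det(I+\Sigma)+\min_{\boldsymbol\mu}\big\{|f-\Phi\boldsymbol\mu|_n^2+m|\boldsymbol\mu|^2/\tau^2\big\}.$$
The single-split trees reproduce $f$ to $O(1/G)$ with parameters of size $O(1/m)$. So the minimum is $O(1+n/G^2)$.

The level-$i$ Haar component of the indicator of an interval has squared norm at most $C2^{-i}$. Consider the tensor Haar functions of total level at most $\frac12\log_2n$. They span a space of dimension $n^{1/2+o(1)}$, which approximates the indicator of every box with squared error $n^{-1/2+o(1)}$.

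Let $P'$ project $\mathbb R^n$ onto this space. Since $\operatorname{tr}\Sigma=n\tau^2$, Fischer's determinant inequality gives
$$\log\det(I+\Sigma)\le n^{1/2+o(1)}\log(1+n\tau^2)+\operatorname{tr}\big((I-P')\Sigma\big).$$
The expected number of terminal nodes is $O(m)$, so the last term has mean at most $n^{1/2+o(1)}$.

By convexity, the divergence of the true law from the mixture under the conditioned prior is at most $n^{1/2+o(1)}$. The negative part of the corresponding log likelihood ratio has mean at most one. Markov's inequality now bounds the marginal likelihood ratio below by $\exp(-n^{1/2+\eta/2})=e^{-o(m)}$ whp. ∎
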